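\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,mdframed}
\usepackage[hidelinks]{hyperref}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\w}{\omega}
\newcommand{\target}{v^{*}}
\newcommand{\rest}{V\setminus\{v^{*}\}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}

\title{Noisy (Binary) Searching: Stop at a Fixed Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study binary search among $n$ elements when each comparison is wrong
independently with probability $p<1/2$. Dereniowski, \L{}ukasiewicz and
Uzna\'nski [STACS 2025] proved that a uniformly random target can be found, with
failure probability at most $\delta$, in $(\log_2 n+\log_2\delta^{-1}+3)/I(p)$
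expected queries, where $I(p)$ is the capacity of the binary symmetric channel.
We give a proof of less than a page that needs only linearity of expectation and
Markov's inequality. The queries are the same as theirs, but the search ends as
soon as some unnormalized weight reaches $n/\delta$, a stopping rule taken from
the feedback codes of Polyanskiy, Poor and Verd\'u. The proof lowers the constant
$3$ to $1$ and holds for every fixed target. It also carries over to searching in
graphs, where it removes a $\log\log n$ term from the expected query complexity.
\end{abstract}

\textbf{Keywords:} Noisy Binary Search, Multiplicative Weights, Query Complexity,
Graph Searching

\section{Introduction}

\subsection{Problem statement}

An unknown \emph{target} $\target$ is hidden in a linear order
$V=\{v_1<\dots<v_n\}$. In each \emph{step} an algorithm \emph{queries} an element
$v_i$ and is told whether $\target<v_i$. The reply is wrong with a known
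probability $0<p<\frac12$, independently of the past. The algorithm may be
adaptive and randomized. It has to name the target with probability at least
$1-\delta$, and its cost is the number of queries.

We also consider a target hidden among the $n$ vertices of a connected graph.
There, a correct reply to a query $q$ either confirms that $q=\target$ or names a
neighbor of $q$ that is closer to $\target$.

\subsection{Overview of our results}

Let $I(p)=1+p\log_2p+(1-p)\log_2(1-p)$. The purpose of this paper is a short
proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $0<p<\frac12$ and $0<\delta<1$. There is a binary search algorithm that, for
\textbf{every} position of the target, fails with probability at most $\delta$ and
makes at most
\[
\frac{1}{I(p)}\left(\log_2 n+\log_2\delta^{-1}+1\right)
\]
queries \textbf{in expectation}.
\end{theorem}

Averaging over the target gives the main theorem of Dereniowski, \L{}ukasiewicz
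and Uzna\'nski \cite[Theorem~1.1]{DLU}, which assumes a uniformly random target
and has $3$ in place of $1$. The whole proof consists of Lemma~\ref{lem:rest} and
Section~\ref{sec:expected}.

The other bounds of \cite{DLU} follow with little extra work. Neither of the next
two theorems is used for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:worst}
Let $0<p<\frac12$ and $0<\delta<1$. There is a binary search algorithm that, for
every position of the target, fails with probability at most $\delta$ and
\textbf{never} makes more than
\[
T=\left\lceil\frac{1}{I(p)}
\left(\sqrt{\log_2(4n/\delta^2)}+\sqrt{\log_2(2/\delta)}\right)^2\right\rceil
\]
queries. For $\delta\le\frac12$ this is
$\frac{1}{I(p)}\big(\log_2n+\bigo(\sqrt{\log n\log\delta^{-1}})
+\bigo(\log\delta^{-1})\big)$.
\end{theorem}

\begin{theorem}\label{thm:graph}
Theorems~\ref{thm:main} and~\ref{thm:worst} also hold for searching in any
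connected graph on $n$ vertices, with deterministic algorithms.
\end{theorem}

\subsection{Comparison with previous works}

Table~\ref{tab:bounds} lists the closest bounds. Since our subject is the proof,
we describe how the earlier arguments go and what we take from each.

\begin{table}[htb]
\caption{Expected query complexities of the form
$(\log_2n+\log_2\delta^{-1}+c)/I(p)$.}
\label{tab:bounds}
\centering
\medskip
\begin{tabular}{lcr}
\toprule
\emph{Setting} & \emph{Additive term $c$} & \emph{Reference}\\
\midrule
Order, uniform target & $\log_2\frac{1-p}{p}$ & \cite{BZ}\\
 & $3$ & \cite[Theorem~1.1]{DLU}\\
\midrule
Order, any target & $\bigo(\log\delta^{-1})$ & \cite[Corollary~1.2]{DLU}\\
 & $1$ & Theorem~\ref{thm:main}\\
\midrule
Graph, any target & $\bigo(\log\log n+\log\delta^{-1})$ & \cite[Theorem~1.4]{DLU}\\
 & $1$ & Theorem~\ref{thm:graph}\\
\bottomrule
\end{tabular}
\end{table}

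\begin{itemize}
\item Horstein \cite{Horstein} represented the candidates by intervals and
bisected the posterior distribution. Burnashev and Zigangirov \cite{BZ} (see
\cite{WGZW} for an account in English) rounded the bisection point at random to a
legal comparison. Our queries have exactly their distribution. For a uniform
target and $p>\frac13$ their bound is slightly smaller than ours. However, their
additive term exceeds $3$ for $p<\frac19$ and is unbounded as $p\to0$, so it does
not give the theorem of \cite{DLU}. The analysis of Naghshvar, Javidi and Wigger
\cite{NJW} also has an additive term that is unbounded as $p\to0$.

\item Dereniowski et al.\ \cite{DLU} use the same queries and stop when one
element holds a $1-\delta$ fraction of the total weight. Their proof has five
parts:
(i)~a three-case calculation showing that the weight outside the target does not
grow in expectation;
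(ii)~the identification of the normalized weights with the posterior;
(iii)~a lemma, based on Hoeffding's inequality, for the finiteness of the expected
stopping time;
(iv)~an infinite sequence of auxiliary stopping times, with a tail bound at each,
to control the final weight of the target; and
(v)~Wald's identity.
We keep the statement of~(i), which is the central idea of their paper, and prove
it by one identity with no cases. Parts (ii), (iii) and (iv) disappear, and (v)
reduces to a finite telescoping sum. Their reduction from a fixed target to a
uniform one is not needed either.

\item Polyanskiy, Poor and Verd\'u \cite{PPV} decode a variable-length code as
soon as the information density of some codeword crosses a fixed threshold. That
density corresponds to the logarithm of our weight, so the stopping rule, and the
way it bounds the expected length, are theirs. Their error analysis relies on
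independent random codewords. In a search problem this means querying random
subsets of $V$, which comparisons cannot do.
\end{itemize}

What is new here, to our knowledge, is the observation that invariant~(i) can
replace the independence of the codewords, together with the short proof of that
invariant and its extension to graphs.

\subsection{Overview of the techniques}

Under multiplicative updates, the logarithm of the target's weight is a random
walk with drift $I(p)$, whichever queries are asked. If the algorithm waits for
one weight to dominate the others, this walk has to cross a random, moving
barrier, and most of the analysis goes into locating the barrier. We fix the
barrier at $n/\delta$. The length of the search is then immediate, and the danger
is that a wrong element gets there first. A single wrong weight can indeed drift
upwards: a neighbor of the target has the same weight as the target until a query
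separates them. But the \emph{sum} of the wrong weights has expectation less than
$n$, so Markov's inequality bounds the failure probability by $\delta$.

To prove the last fact we encode a query by independent random signs, one for each
element, whose weighted sum has mean zero. The wrong elements then lean, on
average, to the side opposite to the target.

\subsection{Other related work}

Feige et al.\ \cite{FRPU} solved noisy binary search up to a constant factor.
Ben-Or and Hassidim \cite{BH} studied the Bayesian strategy; see \cite{DLU} for a
discussion of their proof. For fixed $p$, Gu and Xu \cite{GX} obtain
asymptotically tight bounds with a better coefficient of $\log\delta^{-1}$, using
\cite{DLU} as a subroutine. Gretta and Price \cite{GP} treat monotone reply
probabilities, and Nowak \cite{Nowak} uses a supermartingale to treat general
classes of binary queries. For recent results when arbitrary subsets may be
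queried, see Yavas \cite{Yavas}. Searching general graphs by querying medians is
due to Emamjomeh-Zadeh et al.\ \cite{EKS} and was developed in \cite{DTUW,DLU}.

\section{Preliminaries}

\paragraph*{Noise.}
The target $\target$ is arbitrary and fixed throughout. Let $\eta_t=1$ if reply
number $t$ is correct and $\eta_t=-1$ otherwise. The sign $\eta_t$ is independent
of everything that precedes this reply, and its mean is $\lambda=1-2p$.

\paragraph*{Multiplicative weights update.}
An element $v$ is \emph{compatible} with a reply if that reply would be correct
were $v$ the target. Every element starts with weight $1$. We write $\w_t(v)$ for
the weight after $t$ steps and $\w_t(U)=\sum_{v\in U}\w_t(v)$, and we omit $t$ when
discussing a single step. The update is the standard one, scaled as in \cite{DLU}.

\begin{mdframed}
\begin{algo}[Weight update]\label{alg:update}
After each reply, multiply the weights of the compatible elements by
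$1+\lambda=2(1-p)$ and all other weights by $1-\lambda=2p$.
\end{algo}
\end{mdframed}

Thus step $t$ multiplies the weight of the target by $1+\lambda\eta_t$, and
\begin{equation}\label{eq:drift}
\E[\log_2(1+\lambda\eta_t)]=(1-p)\log_2\big(2(1-p)\big)+p\log_2(2p)=I(p).
\end{equation}

\section{Binary Search Algorithm}

\begin{mdframed}
\begin{algo}[Choosing a comparison]\label{alg:query}
Cut $[-\w(V)/2,\,\w(V)/2]$, from left to right, into intervals of lengths
$\w(v_1),\dots,\w(v_n)$. Draw a uniform point from each interval, independently,
and let $s(v_i)\in\{-1,1\}$ be the sign of the $i$-th point. Query the first
element whose sign is $1$, or $v_1$ if there is none.
\end{algo}
\end{mdframed}

The signs are nondecreasing, so two elements lie on the same side of the query
exactly when their signs agree. Hence $v$ is compatible with the reply exactly
when $\eta\,s(\target)s(v)=1$, and the update multiplies $\w(v)$ by
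$1+\lambda\,\eta\,s(\target)s(v)$.

\begin{lemma}[cf.\ \cite{DLU}]\label{lem:rest}
Conditioned on all earlier steps, the expected change of $\w(\rest)$ in a step is
at most $0$.
\end{lemma}

\begin{proof}
Let $m(v)=\E[s(v)]$. Then $\w(v)m(v)$ is the integral of the sign function over
the interval of $v$, so $\sum_{v\in V}\w(v)m(v)=0$. For $v\ne\target$ the signs
$\eta$, $s(\target)$ and $s(v)$ are independent. The expected change is therefore
\[
\sum_{v\ne\target}\lambda\,\w(v)\,\E[\eta\,s(\target)s(v)]
=\lambda^2m(\target)\sum_{v\ne\target}\w(v)m(v)
=-\lambda^2m(\target)^2\,\w(\target)\le0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (Expected number of queries)}
\label{sec:expected}

\begin{mdframed}
\begin{algo}[Stopping at a fixed weight]\label{alg:main}
While all weights are below $n/\delta$, query by Algorithm~\ref{alg:query} and
update by Algorithm~\ref{alg:update}. Return any element of weight at least
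$n/\delta$.
\end{algo}
\end{mdframed}

Let $Q\le\infty$ be the number of queries. Keep the weights frozen once the
algorithm stops, so that $\w_\tau$ is defined for every integer $\tau\ge0$.

\paragraph*{Length.}
The event $Q>t$ is determined by the first $t$ steps. On this event, step $t+1$
raises $\log_2\w(\target)$ by $I(p)$ in expectation, by~\eqref{eq:drift}.
Otherwise nothing changes. A step at most doubles a weight, so no weight ever
exceeds $2n/\delta$. Summing over $t<\tau$ gives
\[
I(p)\sum_{t=0}^{\tau-1}\Pr[Q>t]=\E[\log_2\w_\tau(\target)]\le\log_2\frac{2n}{\delta}.
\]
Letting $\tau\to\infty$ yields $I(p)\,\E[Q]\le\log_2n+\log_2\delta^{-1}+1$. In
particular, the algorithm stops with probability $1$.

\paragraph*{Correctness.}
If a wrong element is returned within $\tau$ steps, then
$\w_\tau(\rest)\ge n/\delta$. Lemma~\ref{lem:rest} gives
$\E[\w_\tau(\rest)]\le n-1$, so by Markov's inequality this has probability less
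than $\delta$. These events increase with $\tau$, so the probability of ever
returning a wrong element is at most $\delta$. This proves
Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:worst} (Worst-case number of queries)}
\label{sec:worst}

\begin{mdframed}
\begin{algo}[Stopping with a deadline]\label{alg:deadline}
Run Algorithm~\ref{alg:main} with $\delta/2$ in place of $\delta$. If it has not
stopped after $T$ steps, return an arbitrary element.
\end{algo}
\end{mdframed}

The inner algorithm returns a wrong element with probability at most $\delta/2$.
It remains to show that it misses the deadline with probability at most
$\delta/2$. Put
\[
a=\ln\frac{4n}{\delta^2},\qquad b=\ln\frac2\delta,\qquad \mu=I(p)\ln2,\qquad
\theta=\frac{\sqrt b}{\sqrt a+\sqrt b}.
\]
Then $\theta(a-b)=\sqrt{ab}-b$. Also $\mu T\ge(\sqrt a+\sqrt b)^2$, so
$\theta(1-\theta)\mu T\ge\sqrt{ab}$. If the deadline is missed, then
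$Z=\prod_{t=1}^T(1+\lambda\eta_t)$ is the weight of the target and is below
$2n/\delta=e^{a-b}$. By Markov's inequality, the independence of the $\eta_t$, and
Lemma~\ref{lem:moment},
\[
\Pr[Z<e^{a-b}]\le e^{\theta(a-b)}\,\E[Z^{-\theta}]
\le e^{\theta(a-b)-\theta(1-\theta)\mu T}\le e^{-b}=\frac\delta2 .
\]
This proves Theorem~\ref{thm:worst}.\qed

\section{Graph Searching Algorithm}

Let $V$ be the vertex set of a connected, undirected, unweighted graph with
distance $d$. We assume $n\ge2$, as otherwise no query is needed. A reply to a
query $q$ is either $q$ itself, with compatible set $C=\{q\}$, or a neighbor $u$
of $q$, with compatible set $C=\{v: d(u,v)=d(q,v)-1\}$. The reply is correct when
$\target\in C$. The sign $\eta_t$ decides whether reply $t$ is correct, and an
adversary who knows the past picks any reply of that kind.

\begin{mdframed}
\begin{algo}[Choosing a vertex \cite{EKS}]\label{alg:median}
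Query a vertex $q$ that minimizes $\sum_{v\in V}\w(v)\,d(q,v)$.
\end{algo}
\end{mdframed}

As observed in \cite{EKS}, a reply naming a neighbor $u$ has $\w(C)\le\w(V)/2$.
Indeed, replacing $q$ by $u$ increases the sum by at most $\w(V)-2\w(C)$, and this
cannot be negative.

\begin{lemma}\label{lem:graph}
Lemma~\ref{lem:rest} also holds for the queries of Algorithm~\ref{alg:median}.
\end{lemma}

\begin{proof}
A step changes the weight of a set $U$ by $\lambda\,(2\w(U\cap C)-\w(U))$.

Suppose $q=\target$ and take $U=\rest$. A correct reply has $U\cap C=\emptyset$,
so $\E[\w(U\cap C)]\le p\,\w(U)\le\w(U)/2$, as required.

Suppose $q\ne\target$ and let $h=\max\{0,\,\w(q)-\w(V)/2\}$. A reply naming a
neighbor has $q\notin C$, so $\w(C)\le\min\{\w(V)/2,\,\w(V)-\w(q)\}=\w(V)/2-h$.
The reply $q$ has $\w(C)\le\w(V)/2+h$, and it is wrong, so its probability is at
most $p<\frac12$. Hence $\E[\w(C)]\le\w(V)/2$, and the expected change of $\w(V)$
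is at most $0$. The expected change of $\w(\target)$ is
$\lambda^2\w(\target)\ge0$, and the claim follows by subtraction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph} (Both bounds)}

Use Algorithm~\ref{alg:median} in place of Algorithm~\ref{alg:query} in
Algorithms~\ref{alg:main} and~\ref{alg:deadline}. The arguments of
Sections~\ref{sec:expected} and~\ref{sec:worst} depend on the choice of queries
only through Lemma~\ref{lem:rest}. By Lemma~\ref{lem:graph} they apply word for
word.\qed

\begin{thebibliography}{99}

\bibitem{BH} M.~Ben-Or and A.~Hassidim. The Bayesian learner is optimal for noisy
binary search (and pretty good for quantum as well). In \emph{FOCS}, pages
221--230, 2008.

\bibitem{BZ} M.~V. Burnashev and K.~Sh. Zigangirov. An interval estimation problem
for controlled observations. \emph{Problemy Peredachi Informatsii}, 10(3):51--61,
1974.

\bibitem{DLU} D.~Dereniowski, A.~\L{}ukasiewicz, and P.~Uzna\'nski. Noisy (binary)
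searching: simple, fast and correct. In \emph{STACS}, LIPIcs 327, article 29,
2025. Theorem numbers refer to the version arXiv:2107.05753.

\bibitem{DTUW} D.~Dereniowski, S.~Tiegel, P.~Uzna\'nski, and D.~Wolleb-Graf. A
framework for searching in graphs in the presence of errors. In \emph{SOSA}, 2019.
arXiv:1804.02075.

\bibitem{EKS} E.~Emamjomeh-Zadeh, D.~Kempe, and V.~Singhal. Deterministic and
probabilistic binary search in graphs. In \emph{STOC}, 2016. arXiv:1503.00805.

\bibitem{FRPU} U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal. Computing with noisy
information. \emph{SIAM J. Comput.}, 23(5):1001--1018, 1994.

\bibitem{GP} L.~Gretta and E.~Price. Sharp noisy binary search with monotonic
probabilities. In \emph{ICALP}, 2024. arXiv:2311.00840.

\bibitem{GX} Y.~Gu and Y.~Xu. Optimal bounds for noisy sorting. In \emph{STOC},
2023. arXiv:2302.12440.

\bibitem{Horstein} M.~Horstein. Sequential transmission using noiseless feedback.
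\emph{IEEE Trans. Inf. Theory}, 9(3):136--143, 1963.

\bibitem{NJW} M.~Naghshvar, T.~Javidi, and M.~Wigger. Extrinsic Jensen--Shannon
divergence: applications to variable-length coding. \emph{IEEE Trans. Inf.
Theory}, 61(4), 2015. arXiv:1307.0067.

\bibitem{Nowak} R.~D. Nowak. The geometry of generalized binary search.
\emph{IEEE Trans. Inf. Theory}, 57(12), 2011. arXiv:0910.4397.

\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u. Feedback in the
non-asymptotic regime. \emph{IEEE Trans. Inf. Theory}, 57(8):4903--4925, 2011.

\bibitem{WGZW} Z.~Wang, N.~Ghaddar, B.~Zhu, and L.~Wang. Noisy sorting capacity.
arXiv:2202.01446.

\bibitem{Yavas} R.~C. Yavas. Posterior matching over binary-input memoryless
symmetric channels: non-asymptotic bounds and low-complexity encoding.
arXiv:2604.03038, 2026.

\end{thebibliography}

\appendix

\section{Delegated Proofs}

The following estimate is used only for the worst-case bounds.

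\begin{lemma}\label{lem:moment}
Let $0<\theta<1$ and $\mu=I(p)\ln2$. Then
$\E[(1+\lambda\eta_t)^{-\theta}]\le1-\theta(1-\theta)\mu\le e^{-\theta(1-\theta)\mu}$.
\end{lemma}

\begin{proof}
For $|x|<1$ let
\[
f(x)=\frac{(1+x)^{1-\theta}+(1-x)^{1-\theta}}{2},\qquad
g(x)=\frac{(1+x)\ln(1+x)+(1-x)\ln(1-x)}{2}.
\]
Since $\Pr[\eta_t=\pm1]=(1\pm\lambda)/2$, the expectation in the lemma equals
$f(\lambda)$, and $\mu=g(\lambda)$. We have
$g''(x)=\frac12\big((1+x)^{-1}+(1-x)^{-1}\big)\ge1$. By the convexity of
$z\mapsto z^{1+\theta}$,
\[
-\frac{f''(x)}{\theta(1-\theta)}
=\frac{(1+x)^{-1-\theta}+(1-x)^{-1-\theta}}{2}\ge g''(x)^{1+\theta}\ge g''(x).
\]
So $f+\theta(1-\theta)g$ is concave. It is also even, hence at most its value at
$x=0$, which is $1$.
\end{proof}

\end{document}
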